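\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{{\bf Theorem}}[section]
\newtheorem{lem}[thm]{{\bf Lemma}}
\newtheorem{cor}[thm]{{\bf Corollary}}

\title{The forcing partial order on braids built from rotations along a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kin found three series of forcing relations among the braids $\beta_{m,n}$ and $\sigma_{m,n}$.
We determine the forcing partial order completely on these braids, for all $m,n\ge 1$, and on a much larger family.
The main part of that family consists of products of rotations of alternating sign, one for each vertex of a weighted planar tree. It contains every cyclic $N$--braid with $N-1$ crossings.
For trees with an edge, one such braid forces another exactly when the second tree arises from the first by passing to a subtree and lowering weights.
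\end{abstract}

\section{Introduction}

Let $f$ be an orientation preserving homeomorphism of the closed disk $D$, and let $P$ be an orbit of period $N$ in the interior of $D$.
The isotopy class of $f$ relative to $P$, taken up to conjugacy, is the {\it braid type} of $P$.
It is a conjugacy class in the quotient of the braid group $B_N$ by its center, and we write $[b]$ for the type of a braid $b$.
The Artin generator $\sigma_i$ stands for a counter--clockwise half twist.
One writes $[b]\succeq[b']$, and says that $[b]$ {\it forces} $[b']$, when every $f$ with an orbit of type $[b]$ has an orbit of type $[b']$.
This is Boyland's partial order \cite{Boy2}, the two--dimensional counterpart of the Sharkovskii order.
A single instance of it can be decided by computation \cite{BH,JZ}.
Closed descriptions are known on certain infinite families, such as $3$--braids \cite{Han} and families of horseshoe braids \cite{dCH1,dCH2}. See \cite{PW} for a result on the torus.

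Hironaka and Kin \cite{HK} introduced the $(m+n+1)$--braids
$$\beta_{m,n}=\sigma_1\cdots\sigma_m\sigma_{m+1}^{-1}\cdots\sigma_{m+n}^{-1},\qquad
\sigma_{m,n}=\beta_{m,n}\,\sigma_{m+n}\cdots\sigma_1\sigma_1\cdots\sigma_{m+n}.$$
Kin \cite[Theorem 1.1]{Kin} proved that $[\beta_{m,n}]$ forces $[\beta_{m+1,n}]$ and $[\beta_{m,n+1}]$, that it forces $[\sigma_{m,l}]$ for $l\ge m+2$, and that $[\sigma_{m,n}]\succeq[\sigma_{m,l}]$ for $n\ge l\ge m+2$.
The last relation comes from work of de Carvalho and Hall. For $n\ge m+2$ the type $[\sigma_{m,n}]$ is a horseshoe type with a star decoration, and forcing among such types is described in \cite{dCH1,dCH2}.
Kin and Takasawa \cite{KT} extended $\beta_{m,n}$ to braids with any number of blocks of alternating sign, and showed that the dilatation drops when a block is lengthened.
We shall find all the forcing relations in a family which contains all these braids.

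A {\it weighted tree} $T$ is a finite tree in the oriented plane in which each vertex $v$ has a sign $\epsilon_v=\pm$ and a rational weight $r_v=a_v/b_v\in(0,1)$, written in lowest terms.
We require that adjacent vertices have opposite signs, and that $a_v=1$ and $b_v\ge k$ at a vertex of valence $k\ge 2$.
The weight of a leaf is arbitrary.

For each $v$ draw in $D$ a star with $b_v$ legs.
The stars of adjacent vertices share one tip, different edges use different tips, the shared tips follow the cyclic order of the edges, and otherwise the stars are disjoint.
Let $R_v$ be the braid on the set of tips which is supported near the star of $v$ and turns this star through the angle $2\pi\epsilon_vr_v$. We put
$$\beta_T=\prod_v R_v .$$
This braid is cyclic, and its type depends only on $T$ (Lemma~\ref{lem_defined}).
We write $T\ge T'$ if there is an injection $\iota$ from the vertices of $T'$ to those of $T$ which preserves adjacency, signs and the cyclic order of edges at each vertex, and satisfies $r'_v\le r_{\iota(v)}$ for all $v$.
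Our main result is:

\begin{thm}\label{thm_tree}
Let $T$ and $T'$ be weighted trees, each with at least one edge. Then $[\beta_T]\succeq[\beta_{T'}]$ if and only if $T\ge T'$.
\end{thm}

Two more kinds of braids complete the family.
For a rational $\rho\in(0,1)$, let $\alpha_\rho$ be the braid of an orbit of the rotation through $2\pi\rho$. These are the braids of the trees with one vertex.
Next let $I=[s,r]$, where $0<s\le r<1$ are rational.
Take two concentric circles, turn the inner one through $2\pi r$ and the outer one through $2\pi s$, and mark one orbit on each.
Follow this motion by the clockwise half twist about an arc which crosses the annulus from an inner marked point to an outer one.
We call the resulting braid $\sigma_I^+$, and its mirror image $\sigma_I^-$.
Finally let $r^{\pm}(T)$ be the largest weight of a vertex of $T$ of sign $\pm$.

\begin{thm}\label{thm_rest}
Let $T$ be a weighted tree with at least one edge. Then:
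\begin{description}
\item{(1)} $[\beta_T]\succeq[\sigma_I^{\epsilon}]$ if and only if $\max I\le r^{\epsilon}(T)$.
\item{(2)} $[\sigma_I^{\epsilon}]\succeq[\sigma_J^{\eta}]$ if and only if $\epsilon=\eta$ and $J\subset I$.
\item{(3)} $[\beta_T]\succeq[\alpha_\rho]$ if and only if $\rho\le r^+(T)$ or $1-\rho\le r^-(T)$. Each of $[\sigma_I^+]\succeq[\alpha_\rho]$ and $[\sigma_I^-]\succeq[\alpha_{1-\rho}]$ holds if and only if $\rho\in I$.
\item{(4)} $[\sigma_I^\epsilon]$ never forces $[\beta_T]$, and $[\alpha_\rho]$ forces no other member of the family.
\end{description}
\end{thm}

For the braids of Hironaka and Kin, the periodic and reducible ones included, the two theorems give the following list.

\begin{cor}\label{cor_HK}
For all $m,n,k,l\ge1$:
\begin{description}
\item{(1)} $[\beta_{m,n}]\succeq[\beta_{k,l}]$ if and only if $k\ge m$ and $l\ge n$.
\item{(2)} $[\beta_{m,n}]\succeq[\sigma_{k,l}]$ if and only if one of the following holds: $m\le k<l$; \ $m<k=l$; \ $(k,l)=(1,1)$ and $n\le2$; \ $(k,l)=(2,1)$ and $n=1$.
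\item{(3)} $[\sigma_{m,n}]\succeq[\sigma_{k,l}]$ if and only if one of the following holds: $m\le k<l\le n$; \ $n\le l<k\le m$; \ $k=l$ lies strictly between $m$ and $n$; \ $m=n=k=l$.
\item{(4)} $[\sigma_{m,n}]$ does not force $[\beta_{k,l}]$.
\end{description}
\end{cor}

A cyclic $N$--braid has at least $N-1$ crossings.
One with exactly $N-1$ crossings is conjugate to $\beta_\varepsilon=\sigma_1^{\varepsilon_1}\cdots\sigma_{N-1}^{\varepsilon_{N-1}}$ for some word $\varepsilon$ in the letters $\pm1$.
The non--constant words give the braids of Kin and Takasawa and their mirror images.

\begin{cor}\label{cor_words}
Let $\varepsilon$ and $\varepsilon'$ be non--constant words. Then $[\beta_\varepsilon]\succeq[\beta_{\varepsilon'}]$ if and only if $\varepsilon'$ is obtained from $\varepsilon$ by a sequence of the following operations: doubling a letter, deleting the first or the last maximal block of equal letters, and reversing the word.
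\end{cor}

Since the dilatation drops along the forcing order \cite{Los}, this implies the monotonicity found in \cite{KT}.
We can also say exactly how far the applications in \cite{Kin} extend within our family.

\begin{cor}\label{cor_three}
\begin{description}
\item{(1)} If $T$ has an edge, then $[\beta_T]$ forces every horseshoe braid type if and only if $r^+(T)\ge1/2$.
\item{(2)} The members of the family forced by every pseudo--Anosov orbit of period $3$ are exactly the following: all $[\alpha_\rho]$, the $[\sigma_I^\pm]$ with $I\subset(0,1/2]$, and the $[\beta_T]$ for which $T$ is a single edge with both weights at most $1/2$.
\end{description}
\end{cor}

Two parts of Theorem~\ref{thm_rest} overlap earlier work.
The braids $\sigma_I^+$ with $I\subset(0,1/2]$ are modelled on the star orbits of \cite{dCH1,dCH2}, and we claim no novelty for the relations among these.
The existence of the rotations in (3) is essentially a case of Boyland's theorem on monotone orbits \cite{Boy1}.
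We do not treat weights other than unit fractions at vertices of valence $\ge2$.

In place of the train tracks of \cite{Kin} we use linked twist maps \cite{BE}, on flat surfaces glued from cylinders as in the constructions of Thurston \cite{Thu} and Penner \cite{Pen}.
Their periodic orbits are found from linear equations. As in \cite{Kin}, the forced orbit follows the given one except for one detour.
The obstructions to forcing come from winding numbers about fixed points, and from a count of crossings familiar in the theory of twist maps.

\section{Preliminaries}

Section~\ref{sub_persist} recalls when a periodic orbit survives an isotopy.
In Section~\ref{sub_braids} we check that our braid types are well defined and locate the known braids among them.
Section~\ref{sub_models} constructs the model maps and shows that their hyperbolic orbits survive.
Section~\ref{sub_winding} gives restrictions which hold for all orbits of the models.

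\subsection{Unremovable orbits}\label{sub_persist}

We collapse $\partial D$ to a fixed point $\infty$ and work on the sphere.
Let $A\ni\infty$ be a finite invariant set of $f$.
Fixed points $z\notin A$ and $z'$ of $f^n$ are {\it Nielsen equivalent rel $A$} if some path from $z$ to $z'$, missing $A$ except possibly at $z'$, is homotopic through such paths to its image under $f^n$.
We call an orbit $O$ of period $n$ outside $A$ {\it solitary rel $A$} if a point of $O$ has non--zero index for $f^n$ and is equivalent to no other fixed point of $f^n$, whether in $A$ or not.
Such an orbit is essential, uncollapsible and separated from $A$, so the theorem of Asimov--Franks and Hall applies to it.

\begin{thm}\cite{AF,Hal}\label{thm_AF}
Let $O$ be solitary rel $A$ for $f$, and let $g$ be isotopic to $f$ rel $A$. Then there is a homeomorphism $k$, isotopic to the identity rel $A$, such that $k(O)$ is a periodic orbit of $g$ and $kfk^{-1}$ is isotopic to $g$ rel $A\cup k(O)$.
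\end{thm}

In particular, if $A=P\cup\{\infty\}$ for an orbit $P$, then the type of $P$ forces the type of $O$.
A solitary orbit stays solitary when other orbits are added to $A$, so the theorem can be applied to finitely many orbits in turn.

Let $z\notin A$ be a fixed point, and let $O\subset A\setminus\{\infty\}$ be an orbit of period $n$.
Under an isotopy from the identity to $f$ which fixes $z$ and $\infty$, the orbit $O$ traces a loop, its {\it trajectory}.
Let $w(O,z)$ be the winding number of this loop about $z$.
The residue of $w(O,z)$ modulo $n$ does not depend on the isotopy. It depends only on the Nielsen class of $z$ rel $A$, and it vanishes if $z$ is equivalent to $\infty$.

\begin{lem}\label{lem_fixed}
Let $f$ and $g$ be isotopic rel $A$, where $\infty$ is the only fixed point in $A$. Suppose that their other fixed points are finite in number and have index $1$, and that those of $f$ are solitary. After conjugating $f$ by a homeomorphism isotopic to the identity rel $A$, we have:
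\begin{description}
\item{(1)} $\mathrm{Fix}(f)\subset\mathrm{Fix}(g)$, and $f$ is isotopic to $g$ rel $A\cup\mathrm{Fix}(f)$.
\item{(2)} Every other fixed point of $g$ is Nielsen equivalent to $\infty$ rel $A$.
\end{description}
\end{lem}

Proof.
Theorem~\ref{thm_AF} gives (1).
A Nielsen class of $g$ rel $A$ which does not contain $\infty$ has index equal to its cardinality.
The indices of such classes are invariant under isotopy rel $A$, so a non--empty one corresponds to a class $\{p\}$ of $f$ and has index $1$.
It contains $p$, since the isotopy in (1) fixes $p$. Hence it is $\{p\}$. $\Box$

\subsection{The braids}\label{sub_braids}

Any two arcs allowed in the definition of $\sigma_I^+$ differ by independent rotations of the two circles. These commute with the given rotations, so $[\sigma_I^\pm]$ is well defined.

\begin{lem}\label{lem_defined}
The braid $\beta_T$ is cyclic, and $[\beta_T]$ depends neither on the order of the factors nor on the choice of the stars.
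\end{lem}

Proof.
A product of two cycles with one common point is a cycle, so the first claim follows by induction.
The factors of non--adjacent vertices commute. Since $T$ is a tree, all orders therefore give conjugate products \cite[Ch.~V, \S6, Lemme 1]{Bou}.

Up to homeomorphism, the system of stars is determined by the numbers of unshared tips between consecutive shared ones.
There is a choice only at a vertex $v$ of valence $\ge2$, and there $R_v$ moves each tip to the next.
So it suffices to show that a branch of $T$ attached at one tip of $v$ can be moved to the next tip when that tip is unshared.
Let $X$ be the product of the factors in the branch, and let $Y$ be the product of the remaining factors other than $R_v$. Then
$$R_vXY=(R_vXR_v^{-1})R_vY .$$
Here $R_vXR_v^{-1}$ is the product of the rotations of the images under $R_v$ of the stars of the branch.
These images are attached at the next tip. They miss the stars of $Y$, because the one leg that is dragged stays between two consecutive legs of $v$.
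So the right hand side is a product for the new system. $\Box$

\begin{lem}\label{lem_known}
\begin{description}
\item{(1)} If the maximal blocks of $\varepsilon$ have lengths $m_1,\dots,m_k$, then $[\beta_\varepsilon]=[\beta_T]$, where $T$ is the path whose $i$th vertex has the sign of the $i$th block and the weight $1/(m_i+1)$.
\item{(2)} $[\sigma_{m,n}]$ equals $[\sigma^+_{[1/n,\,1/(m+1)]}]$ if $m<n$, it equals $[\sigma^-_{[1-1/(n+1),\,1-1/m]}]$ if $m>n$, and it equals $[\alpha_{2/(2m+1)}]$ if $m=n$.
\end{description}
\end{lem}

Proof.
(1) A block of length $m$ turns by one place a star whose tips are $m+1$ consecutive punctures.

(2) Put $N=m+n+1$, $\delta_k=\sigma_1\cdots\sigma_{k-1}$ and $\omega_k=\sigma_k\cdots\sigma_1\sigma_1\cdots\sigma_{N-1}$.
The braid $\delta_k$ turns the first $k$ points by one place along a circle.
The braid $\omega_k$ leaves them at rest and turns the other $N-k$ points by one place along a surrounding circle.
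The arc of $\sigma_k$ crosses the annulus between the circles.
After cancellation we have
$$\sigma_{m,n}=\delta_{m+1}\sigma_{m+1}^{-1}\omega_{m+1}=\delta_m\sigma_m\omega_m .$$
The first expression settles the case $m<n$. The second, multiplied by a negative full twist, settles the case $m>n$.

For $m=n$ use the first expression, with the points $z_0,\dots,z_{2m}$ in angular order. Put the even ones on the inner circle and the odd ones on the outer circle, and let the half twist exchange $z_0$ and $z_1$.
Then each $z_j$ goes to $z_{j+2}$, with indices modulo $2m+1$.
The angular order changes only twice: the strand from $z_{2m-1}$ passes outside the strand from $z_{2m}$, and then falls back, again on the outside.
These two passages cancel, and the rotation by two places remains. $\Box$

\subsection{Linked twist maps}\label{sub_models}

The models depend on a number $h>0$, which we take as small as each argument requires.

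\medskip
{\it The model $F_T$.}
Let $T$ have an edge.
For a vertex $v$ take the cylinder $({\mathbb R}/{\mathbb Z})\times[0,h]$ with coordinates $(x,y)$, and identify $(j/b_v+\xi,0)$ with $(j/b_v-\xi,0)$ for all integers $j$ and $0\le\xi\le1/(2b_v)$.
The result is a disk $D_v$. The bottom circle becomes a star with tips $(j/b_v,0)$ and a center $p_v$.
Orient $D_v$ by $(x,y)$ if $v$ is positive, and oppositely if $v$ is negative. Then
$$R_v(x,y)=\bigl(x-r_v(1-y/h),\,y\bigr)$$
fixes $\partial D_v$ and turns the star through $2\pi\epsilon_vr_v$.
We call $x$ the {\it angle} and $y$ the {\it level} in $D_v$. The direction of decreasing $x$ is called {\it forward}.

The {\it square} at the tip $(j/b_v,0)$ is the set $|x-j/b_v|\le h$. The coordinates $(x-j/b_v,y)$ identify it with $[-h,h]^2/\pm1$.
In the squares of negative disks we exchange these two coordinates.
For each edge $uv$, glue the squares of $D_u$ and $D_v$ at the tips to be shared, by the identity in these coordinates. The glued square is called a {\it gate}.

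We obtain an oriented disk $S$. Away from the tips and the centers it has flat charts with transition maps $z\mapsto\pm z+c$. Level circles are horizontal in positive disks and vertical in negative disks.
Extend each $R_v$ by the identity, let $R_\pm$ be the product of the $R_v$ of sign $\pm$, and put
$$F_T=R_+\circ R_- .$$
The set $P$ of all tips is an orbit of type $[\beta_T]$.
In the coordinates of the squares at a tip and at its image, $R_v$ is given by
\begin{equation}\label{eq_shear}
(x,y)\mapsto(x+\kappa_vy,\,y)\quad\mbox{or}\quad(x,y)\mapsto(x,\,y+\kappa_vx),\qquad\kappa_v=r_v/h,
\end{equation}
according as $v$ is positive or negative, whenever the right hand side lies in $[-h,h]^2$.

To read off braids we open up the star of $v$.
Place the cylinder in the plane as the round annulus $1\le|z|\le1+h$, with radius $1+y$, and fill in the unit disk.
Collapsing the chords which join identified points, and the central polygon, gives back $D_v$.
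The collapsing map is a limit of homeomorphisms, so braids and winding numbers may be computed in this {\it round picture}.
There $R_v$ is reached from the identity by turning each circle at constant speed and the unit disk rigidly.
We always use the resulting isotopy from the identity to $F_T$, which fixes all centers and $\partial S$.

\medskip
{\it The model $F_I$.}
Let $I=[s,r]$ with $r=a/b$ and $s=c/d$.
Fold the bottom of the same cylinder into a star with $b$ legs and center $p$, and its top into a star with $d$ legs and center $\infty$. Both stars are to have a tip at $x=0$.
On the resulting sphere put $R_+(x,y)=(x-\phi(y),y)$, where $\phi$ is affine, $\phi(0)=r$ and $\phi(h)=s$.
The {\it gate} is the disk $|x|\le h$.
Let $R_-$ be the identity outside the gate. Inside, let it move each point the distance $h-|x|$ along its vertical leaf, downwards where $x>0$ and upwards where $x<0$.
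This extends by $(0,y)\mapsto(0,h-y)$ to a clockwise half twist.
Hence the set $P$ of all tips is an orbit of type $[\sigma_I^+]$ for $F_I=R_+\circ R_-$.
Replacing $\infty$ by its circle of directions turns $F_I$ into a homeomorphism of the disk.

\medskip
In both models, near an interior point other than a tip or a center, $R_+$ and $R_-$ have in suitable flat charts the forms
\begin{equation}\label{eq_local}
(x,y)\mapsto(x+g(y),\,y)\quad\mbox{and}\quad(x,y)\mapsto(x,\,y+g(x))
\end{equation}
respectively, with $g$ piecewise linear and non--decreasing.

\begin{lem}\label{lem_solitary}
Let $F$ be $F_T$, or $F_I$ with $s<r$. Let $O$ be a periodic orbit such that $O\cup R_-(O)$ misses the boundaries of the gates. Suppose that $O$ has a point $z$ in a gate whose horizontal and vertical leaves are both circles. Then $O$ is solitary rel $P\cup\{\infty\}$.
\end{lem}

Proof.
Let $n$ be the period.
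Near $z$ the map $F^n$ is affine with linear part $\pm M$. Here $M$ is a product of shears as in (\ref{eq_shear}), and both kinds occur.
Hence $M$ is hyperbolic, and $z$ has index $\pm1$. Also $M$ has positive entries, and its column sums are at least some $\mu>1$.

Measure length by $|dx|+|dy|$.
Call a piecewise linear path {\it positive} if it avoids the tips, the centers and $\partial S$, and if in flat charts continued along it all its directions lie in the closed first quadrant, or all in the closed third quadrant.
By (\ref{eq_local}), $F$ sends a positive path to a positive path which is at least as long.
A positive path can be approximated by paths transverse to both the horizontal and the vertical foliation.
A transverse path has the least transverse measure in its homotopy class once the one--pronged singularities are removed \cite[Expos\'e 5]{FLP}. (For $F_T$ apply this in the double of $S$.)
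So a positive path is shortest in its homotopy class in the complement of $P$.

Let $X$ be the metric completion of the universal cover of $S\setminus P$, or of the sphere minus $P\cup\{\infty\}$ in the second model.
Let $G$ be the lift of $F^n$ which fixes a lift $\tilde z$ of $z$.
Suppose that $z$ is equivalent to another fixed point of $F^n$.
Then $G$ preserves a set $Y$ which is either a point of $X$ other than $\tilde z$, or a lift of $\partial S$.

The two leaves through $\tilde z$ are shortest paths, so they are properly embedded lines which meet only at $\tilde z$.
They miss the lifts of $\partial S$ and cut $X$ into four closed quadrants. One of these, say $K$, contains $Y$.
We treat the case of the first or third quadrant. For the other two, use $G^{-1}$ and reverse the sign of $x$.

Let $\Delta\subset K$ be the triangle $|x|+|y|\le\theta$ at $\tilde z$, with $\theta$ so small that $G$ is affine on $\Delta$ and $\Delta$ misses $Y$.
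Let $W$ be the closure of $K\setminus\Delta$.
Every point of the frontier of $W$ is joined to $\tilde z$ by a straight positive path of length at least $\theta$.
The map $G$ lengthens any positive path from $\tilde z$ of length at least $\theta$ by at least $(\mu-1)\theta$.
Therefore the frontier of $G^k(W)$ is at distance at least $k(\mu-1)\theta$ from $\tilde z$.
But $G^k(W)$ contains $Y$ and does not contain $\tilde z$.
So the distance from $\tilde z$ to $Y$ is at least $k(\mu-1)\theta$ for every $k$, which is impossible. $\Box$

\subsection{Winding numbers}\label{sub_winding}

For a periodic orbit $O$ of $F_T$ put $w_v(O)=\epsilon_v\,w(O,p_v)$, and let $e(O)$ be the exponent sum of the braid traced by $O$.
For an edge $uv$, let $E_{uv}$ be the arc from $p_u$ to $p_v$ made of the two legs which end at the shared tip.

\begin{lem}\label{lem_winding}
Let $O$ be an orbit of $F_T$ of period $n$, other than a center or $\infty$.
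\begin{description}
\item{(1)} $0\le w_v(O)\le nr_v$ for all $v$, and the vertices with $w_v(O)>0$ are those of a non--empty subtree $T(O)$. In particular the only fixed points of $F_T$ are $\infty$ and the centers. The centers have index $1$.
\item{(2)} If $T(O)$ is an edge $uv$ and $w_u(O)=w_v(O)=1$, then the trajectory of $O$ is freely homotopic, in the complement of the fixed points, to the figure eight around $E_{uv}$.
\item{(3)} If $T(O)$ is a vertex $v$, then $\epsilon_v\bigl(e(O)-(n-1)\,w(O,p_v)\bigr)\le0$.
\end{description}
\end{lem}

Proof.
(1) Divide $D_v\setminus\{p_v\}$ into the $b_v$ sectors $-1/(2b_v)\le x-j/b_v<1/(2b_v)$. Each contains one leg and at most one gate.
The map $R_v$ carries a point forward by at least $0$ and at most $a_v$ sectors.
The other factors keep it in its sector, or take it on an excursion which leaves and re--enters $D_v$ by the same gate.
So $b_vw_v(O)$ is the total number of sectors advanced, and the inequality follows.

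Suppose that $w_u(O)=0$.
A point which leaves a gate under $R_u$ cannot reach a gate again without changing sector. An orbit in $D_u$ which never meets a gate winds around $p_u$.
So $O$ meets $D_u$ only in gates, and each of its moves under $R_u$ stays inside a gate.
In particular $O$ cannot pass from one gate of $D_u$ to another, so $T(O)$ is connected.
If all $w_u(O)$ vanished, $O$ would stay in one gate. There the function $xy$ strictly decreases with every move.
So $O$ would be fixed by both $R_+$ and $R_-$, and would lie in $\partial S$, which is excluded.

For $n=1$ the inequality makes all $w_v(O)$ vanish, so there are no further fixed points.
Near $p_v$ the map permutes the legs by a non--trivial rotation, so the index is $1$.

(2) By the above, the trajectory lies in $D_u\cup D_v$. Apart from moves inside gates, it goes once around $D_u$ and once around $D_v$.

(3) By reflection we may assume that $v$ is positive. The trajectory lies in $D_v$, and we use the round picture.
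Represent a point on a leg by the rear end of its chord.
The moves under $R_-$ follow vertical leaves inside gates. Whenever a point crosses a leg, let it run along its chord while all other points rest; it does so in the forward direction.
The braid of $O$ is then composed of three kinds of motion:
\begin{itemize}
\item the twist $R_v$, in which inner circles turn faster;
\item radial motions;
\item a forward motion of one point inside all the others.
\end{itemize}
So whenever two points $z_i,z_j\in{\mathbb C}$ of the braid have the same argument and $|z_i|<|z_j|$, the argument of $\zeta=z_i/z_j$ is non--decreasing.

Now $e(O)$ is the winding number of $\prod_{i<j}(z_i-z_j)^2$, and $(n-1)w(O,p_v)$ is that of $\prod_{i<j}z_iz_j$.
Their difference is the winding number of the product of the factors
$$\frac{(z_i-z_j)^2}{z_iz_j}=\zeta+\zeta^{-1}-2 .$$
Such a factor is real and positive exactly when $\zeta$ is, and its imaginary part is $(|\zeta|-|\zeta|^{-1})\sin\arg\zeta$.
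So each factor crosses the positive real axis only clockwise.
The factors at the end of the motion are a permutation of those at the start. Hence the winding number of their product is at most $0$. $\Box$

\begin{lem}\label{lem_annulus}
The only fixed points of $F_I$ are $p$ and $\infty$, and $p$ has index $1$. Every other periodic orbit $O$, of period $n$ say, satisfies $w(O,p)/n\in I$.
\end{lem}

Proof.
The map $R_+$ fixes only $p$ and $\infty$, and it moves the gate off itself. This gives the first claim, the index being found as before.
Next follow $O$ in the cylinder, divided into the $b$ sectors around the bottom tips.
The gate lies in one sector, and $R_+$ advances a point by at most $a$ sectors. So $w(O,p)\le nr$.
If we use instead the $d$ sectors around the top tips, $R_+$ advances a point by at least $c$ sectors. So $w(O,p)\ge ns$. $\Box$

\section{Proof of theorems}

Proof of Theorem~\ref{thm_tree}, the `if' part.
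If $T\ge T'$, one can pass from $T$ to $T'$ by a sequence of the following moves:
\begin{description}
\item{(a)} delete a leaf $v$;
\item{(b)} lower the weight of a leaf $v$ to $a'/b'$;
\item{(c)} change the weight of a vertex $v$ of valence $\ge2$ from $1/b$ to $1/(b+1)$.
\end{description}
Forcing is transitive and invariant under reflection. So we may assume that $T'$ results from one move and that $v$ is positive.
We shall construct a solitary orbit $Q$ of $F_T$ of type $[\beta_{T'}]$.

Follow a point of $P$ under $R_-$ and $R_+$ alternately, for one period.
Its visits to the gates divide its motion into {\it passages}. During a passage the point is moved by a single $R_w$, and the signs of consecutive passages alternate.
Choose a passage in $D_v$. Say that it goes from the gate $B$ to the gate $B'$ in $n$ steps of $R_v$.
We are going to replace it by a passage from $B$ to $B'$ with $n'$ steps and total angle close to $\delta$, where
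$$(n',\delta)=(1,0),\qquad(b',a'),\qquad(n+1,\,n/b)$$
in the cases (a), (b), (c) respectively. In each case $0\le\delta<n'r_v$.

Number the other passages $1,\dots,q$, starting at $B'$ and ending at $B$. The first and the last lie in negative disks.
If the $j$th consists of $n_j$ steps of $R_w$, put $K_j=n_j\kappa_w$. For small $h$ all $K_j$ are at least $3$.
The system
$$\tau_0=1,\qquad\tau_{q+1}=-1,\qquad\tau_{j+1}=\tau_{j-1}+K_j\tau_j\quad(1\le j\le q)$$
is diagonally dominant. So it has a unique solution, and $|\tau_j|\le2/3$ for $1\le j\le q$.
We have $\tau_1\ne0$, for otherwise $\tau_2=1$.
Multiplying the $j$th equation by $\tau_j$ and summing gives
$$\gamma:=-\tau_1-\tau_q=\sum_{j=1}^qK_j\tau_j^2>0 .$$
Since $0\le\delta<n'r_v$, there is a $t\in(0,h)$ with
\begin{equation}\label{eq_close}
n'r_v(1-t/h)=\delta+\gamma t .
\end{equation}

Let $z=t(\tau_1,\tau_0)$ in the coordinates of $B'$.
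By (\ref{eq_shear}), the orbit of $z$ accompanies $P$ through the passages $1,\dots,q$ inside the open squares.
Indeed, during the $j$th passage one coordinate equals $t\tau_j$, while the other moves monotonically from $t\tau_{j-1}$ to $t\tau_{j+1}$.
The orbit arrives in $B$ at the point $t(\tau_q,-1)=t(-\tau_q,1)$, which has level $t$ in $D_v$.

Measure angles in $D_v$ from the tip in $B$.
By (\ref{eq_close}), $n'$ steps of $R_v$ take this point from the angle $-t\tau_q$ to the angle $t\tau_1-\delta$, that is, to $z$.
For $0<i<n'$, its angle after $i$ steps is within $h$ of $-i\delta/n'$.
None of the angles $-i\delta/n'$ is that of a shared tip. In case (b) they are not integers, and in case (c) they lie strictly between two consecutive shared tips.
So for small $h$ the intermediate points lie outside the gates, and $R_-$ does not move them.
Thus the orbit $Q$ of $z$ is periodic. Both coordinates of $z$ are non--zero, so $Q$ is solitary by Lemma~\ref{lem_solitary}.

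It remains to find the type of $Q$.
Take the open squares at all tips except the $n-1$ intermediate tips of the discarded passage.
Add the $n'-1$ rectangles $|x+i\delta/n'|<h$, $0<y<h$ of $D_v$, for $0<i<n'$.
For small $h$ these sets are disjoint disks, which we call boxes.
By construction, each of $Q$ and $R_-(Q)$ has exactly one point in each box and no other points.

If $w$ is a vertex of $T'$ of weight $a'_w/b'_w$, then $D_w$ contains $b'_w$ boxes. The map $R_w$ moves the point in each of them to the box $a'_w$ places ahead.
In the round picture the angles vary linearly in time, so the points keep distinct angles throughout this motion.
In case (a) the disk $D_v$ contains a single box, and $R_v$ contributes the trivial braid.

The configurations with one point in each box form a contractible space.
We may therefore slide the points to the centers of their boxes before and after each of $R_-$ and $R_+$, without changing the braid type.
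The motion under $R_w$ then becomes the rotation by $a'_w$ places of a star in $D_w$ with one tip in each box.
We can take these stars to agree with the old ones inside the gates. Then they meet only at the shared tips, in the cyclic order inherited from $T$.
Hence $Q$ has type $[\beta_{T'}]$, and Theorem~\ref{thm_AF} gives $[\beta_T]\succeq[\beta_{T'}]$. $\Box$
\medskip

Proof of Theorem~\ref{thm_tree}, the `only if' part.
We first construct test orbits of $F_{T'}$.
Let $uv$ be an edge of $T'$. For $w=u,v$ choose a reduced fraction $c_w/d_w\in(0,r'_w)$ with $d_w$ prime to $b'_w$.
Let $z$ be a point in the gate of $uv$ which lies on the level circle of rotation number $c_w/d_w$ in $D_w$, for both $w=u$ and $w=v$.
For $0<i<d_w$ the number $ic_w/d_w$ is not a multiple of $1/b'_w$.
So for small $h$ the point $z$ travels around one circle, returns to $z$, and then travels around the other, without landing in a gate in between.
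Its orbit $O$ has period $d_u+d_v-1$ and is solitary by Lemma~\ref{lem_solitary}. It satisfies $w_u(O)=c_u$ and $w_v(O)=c_v$, and its other winding numbers vanish.

We fix finitely many such orbits:
\begin{itemize}
\item for each edge $uv$, an orbit $O_{uv}$ with $c_u=c_v=1$;
\item for each vertex $v$, an orbit $O_v$ for which $c_v/(d_u+d_v-1)$ exceeds every weight of $T$ that is smaller than $r'_v$.
\end{itemize}
The second choice is possible: keep $d_u$ fixed, and let $c_v/d_v$ tend to $r'_v$ with $d_v$ a large prime.
Let $A$ consist of these orbits, the orbit $P'$ of tips, and $\infty$.
The winding number of $O_{uv}$ is $\pm1$ about $p'_v$, $\mp1$ about $p'_u$, and $0$ about the other centers, and the period of $O_{uv}$ is at least $3$.
So the residues of Section~\ref{sub_persist} separate the centers of $F_{T'}$ from one another and from $\infty$. Thus the centers are solitary rel $A$.

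Now assume that $[\beta_T]\succeq[\beta_{T'}]$. Then $F_T$ has an orbit of type $[\beta_{T'}]$.
By Theorem~\ref{thm_AF} and Lemma~\ref{lem_fixed}, we may conjugate $F_{T'}$ so that it becomes isotopic to $F_T$ rel $A\cup C$, where $C=\mathrm{Fix}(F_{T'})$.
Each center $p'_v$ is now a center $p_{\iota(v)}$ of $F_T$, and this defines an injection $\iota$.

Each test orbit has two trajectories, one from each model. They are homotopic in the complement of $C$.
Indeed they differ by tracks of a loop of homeomorphisms fixing $C$. Such tracks are central in the fundamental group of the complement of $C$, and hence trivial because $\#C\ge3$.
In particular the winding numbers about $p'_v=p_{\iota(v)}$ agree in the two models.
By Lemma~\ref{lem_winding}(1) applied to $O_v$, the vertices $v$ and $\iota(v)$ have the same sign, and $c_v/(d_u+d_v-1)\le r_{\iota(v)}$.
The choice of $O_v$ then gives $r'_v\le r_{\iota(v)}$.

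Let $w$ be a vertex of $T$ outside the image of $\iota$.
By Lemma~\ref{lem_fixed}(2), the winding number of $O_{uv}$ about $p_w$ is a multiple of the period. By Lemma~\ref{lem_winding}(1) it is therefore $0$.
So the subtree $T(O_{uv})$ has just the two vertices $\iota(u)$ and $\iota(v)$, and these must be adjacent.

Finally, Lemma~\ref{lem_winding}(2), used in both models, shows that the figure eights around $E'_{uv}$ and $E_{\iota(u)\iota(v)}$ are freely homotopic in the complement of $C$.
Such a figure eight fills the twice punctured disk around its arc, so it determines the arc up to isotopy.
Hence $E'_{uv}$ is isotopic to $E_{\iota(u)\iota(v)}$ rel $C$, for every edge $uv$.
For pairwise non--isotopic arcs with disjoint interiors, the cyclic order at a puncture depends only on the isotopy classes.
Therefore $\iota$ preserves cyclic orders, and $T\ge T'$. $\Box$
\medskip

Proof of Theorem~\ref{thm_rest}.
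We begin with the relations which are claimed to hold. By reflection it suffices to treat the sign $+$.

Let $F$ be $F_{[s,r]}$ with $s<r$, or let it be $F_T$ for a single edge $T$ whose positive vertex has weight $r$. In the second case put $s=0$.
We claim that $F$ has a solitary orbit of type $[\sigma^+_{[s',r]}]$ whenever $s<s'\le r$. Write $r=a/b$ and $s'=c'/d'$.

In both cases $R_+(x,y)=(x-\phi(y),y)$ on the positive cylinder, with $\phi(0)=r$ and $\phi(h)=s$, and the gate is $|x|\le h$.
The map $R_-$ moves a point of the gate with $x>0$ downwards by $\kappa(h-x)$, for some $\kappa\ge1$.
Put $x(y)=h-y/\kappa$. The function $d'\phi(y)+2x(y)-c'$ is positive at $y=0$, and for small $h$ it is negative at $y=h$.
So there are $x,y\in(0,h)$ with
$$\kappa(h-x)=y,\qquad d'\phi(y)=c'-2x .$$
This gives the cycle
$$(x,y)\stackrel{R_-}{\longmapsto}(x,0)\stackrel{R_+^{\,b}}{\longmapsto}(x,0)\stackrel{R_-}{\longmapsto}(-x,y)\stackrel{R_+^{\,d'}}{\longmapsto}(x,y).$$
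For small $h$ the intermediate points lie outside the gate.
So we have an orbit $Q$ of $F$ of period $b+d'$, and it is solitary by Lemma~\ref{lem_solitary}.

In the round picture, $Q$ has $b$ points on the circle of level $0$ and $d'$ points on the circle of level $y$.
After $R_-$, slide the point $(-x,y)$ along its circle to $(x,y)$ and back again.
The motion under $R_-$, together with the first slide, is the clockwise half twist about the radial segment $\{x\}\times[0,y]$.
The second slide, together with the motion under $R_+$, turns the inner circle by $a$ places and the outer circle by $c'$ places.
Hence $Q$ has type $[\sigma^+_{[s',r]}]$, as claimed.

In $F_{[s,r]}$ the change of coordinates $(x,y)\mapsto(-x,h-y)$ exchanges the two stars and preserves the orientation and the form of $R_\pm$.
So the same construction, with $d$ points on the legs of the top star, gives $[\sigma^+_{[s,r]}]\succeq[\sigma^+_{[s,r']}]$ for $s\le r'<r$.
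The two constructions prove the `if' part of (2).
If $\max I\le r^+(T)$, then by Theorem~\ref{thm_tree} the type $[\beta_T]$ forces the type of a single edge whose positive weight is $\max I$.
So the claim also proves the `if' part of (1).

For the `if' parts of (3) it now suffices to show that $[\sigma^+_{[\rho,\rho]}]\succeq[\alpha_\rho]$, where $\rho=a/b$.
In $F=F_{[\rho,\rho]}$ the map $R_+$ is a rotation of order $b$.
So $F^b$ is a half twist on each of the $b$ disjoint images of the gate, and it is the identity elsewhere.
The point $(0,h/2)$ has period $b$ and has index $1$ for $F^b$.
The two points of $P$ in the gate form an orbit of $F^b$ of period $2$. Its winding number is odd about $(0,h/2)$ and even about every other finite fixed point of $F^b$.
So the orbit of $(0,h/2)$ is solitary.
Relative to this orbit $F$ is isotopic to $R_+$, so the orbit has type $[\alpha_\rho]$.

\medskip
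We turn to the converses.
Let $F$ be $F_T$ or $F_I$. Suppose that it has an orbit $Q$ of period $n$ and of type $[\alpha_\rho]$ or $[\sigma^+_{[\rho,\rho]}]$.
Accordingly let $f$ be the rotation through $2\pi\rho$ or the map $F_{[\rho,\rho]}$, conjugated so as to be isotopic to $F$ rel $Q\cup\{\infty\}$.
The only finite fixed point $p'$ of $f$ has $w(Q,p')/n\equiv\rho\pmod1$, so it is solitary.
By Lemma~\ref{lem_fixed} we may take $p'$ to be a fixed point of $F$ which is fixed throughout the isotopy. Then the same congruence holds for $F$.
Lemmas~\ref{lem_winding}(1) and \ref{lem_annulus} now give the `only if' parts of (3).

Suppose further that $F=F_T$ and that $Q$ has type $[\sigma^+_{[\rho,\rho]}]$. Write $p'=p_v$.
Lemmas~\ref{lem_fixed}(2) and \ref{lem_winding}(1) show that $T(Q)=\{v\}$.
The number $e(Q)-(n-1)w(Q,p_v)$ is unchanged by full twists, so it can be computed from $f$.
The rigid rotation contributes $0$ to it, and the half twist contributes $-1$.
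By Lemma~\ref{lem_winding}(3) the vertex $v$ is positive, and hence $\rho\le r_v\le r^+(T)$.
Since $[\sigma_I^+]$ forces $[\sigma^+_{[\rho,\rho]}]$ for $\rho=\max I$, this completes (1).

Next let $[\sigma_I^\epsilon]\succeq[\sigma_J^\eta]$.
If $\epsilon\ne\eta$, choose a single edge $T$ with $r^\epsilon(T)=\max I$ and $r^\eta(T)<\max J$.
By (1), $[\beta_T]$ forces $[\sigma_I^\epsilon]$ but not $[\sigma_J^\eta]$, contrary to transitivity.
So $\epsilon=\eta$, and then (3) gives $J\subset I$. This completes (2).

Finally, by (3) the type $[\beta_T]$ forces $[\alpha_\rho]$ for arbitrarily small $\rho$, whereas $[\sigma_I^\epsilon]$ does not. So the latter cannot force the former.
Every orbit of the rotation through $2\pi\rho$, apart from its center, has type $[\alpha_\rho]$, whereas each of $[\beta_T]$ and $[\sigma_I^\epsilon]$ forces orbits of two different periods greater than $1$.
This proves (4). $\Box$
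\medskip

Proof of Corollary~\ref{cor_HK}.
By Lemma~\ref{lem_known}, $\beta_{m,n}$ comes from the edge with $r^+=1/(m+1)$ and $r^-=1/(n+1)$. Theorems~\ref{thm_tree} and \ref{thm_rest}(4) give (1) and (4).

For (2), the condition in Theorem~\ref{thm_rest} reads $\frac1{k+1}\le\frac1{m+1}$ if $k<l$, and $1-\frac1k\le\frac1{n+1}$ if $k>l$. If $k=l$ it reads $\frac2{2k+1}\le\frac1{m+1}$ or $\frac{2k-1}{2k+1}\le\frac1{n+1}$. These are the listed cases.

For (3), suppose first that $m<n$. The condition is that $k<l$ and $[\frac1l,\frac1{k+1}]\subset[\frac1n,\frac1{m+1}]$, or that $k=l$ and $\frac2{2k+1}\in[\frac1n,\frac1{m+1}]$.
If $m>n$, exchange $m$ with $n$ and $k$ with $l$ in this condition. If $m=n$, use Theorem~\ref{thm_rest}(4). $\Box$
\medskip

Proof of Corollary~\ref{cor_words}.
Apply Theorem~\ref{thm_tree} to the paths of Lemma~\ref{lem_known}(1).
One path embeds in another as a subpath, in either direction. Lowering a weight amounts to lengthening a block. $\Box$
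\medskip

Proof of Corollary~\ref{cor_three}.
(1) If $r^+(T)\ge1/2$, then $[\beta_T]\succeq[\beta_{1,k}]$ for large $k$, and $[\beta_{1,k}]$ forces every horseshoe type by \cite[Theorem 1.2]{Kin}.
Conversely, $[\sigma_{1,3}]=[\sigma^+_{[1/3,1/2]}]$ is the horseshoe type with code $10010$ \cite[Section 2.4]{Kin}. By Theorem~\ref{thm_rest}(1), forcing it requires $r^+(T)\ge1/2$.

(2) The type $[\beta_{1,1}]$ is pseudo--Anosov of period $3$, and every such type forces it \cite[Theorem 0.2]{Han}.
So the types in question are those forced by $[\beta_{1,1}]$. They are read off from Theorems~\ref{thm_tree} and \ref{thm_rest} with $r^+=r^-=1/2$. $\Box$

\end{document}
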